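\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TN}{\mathrm{TN}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\title{Yang-Mills Connections on ALF Spaces:\\ Sharp Asymptotics and Index Theorem for Arbitrary Holonomy}
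\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite action Yang-Mills connection on an ALF four-manifold has quadratic curvature decay and is asymptotically abelian. We assume neither self-duality, nor an equation for the metric, nor a condition on the holonomy. For instantons on multi-Taub-NUT spaces we obtain the optimal error term $O(r^{-2})$, answering a question of Cherkis and Stern, and we compute the $L^2$ index of the Dirac operator whether or not it is Fredholm.

On the quotient of $\IR^4$ by an irrational screw motion, in contrast, we construct instantons whose curvature decays arbitrarily slowly.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the behavior at infinity of Yang-Mills connections on Asymptotically Locally Flat (ALF) spaces. A smooth connection $A$ is \emph{Yang-Mills} if $d_A^*F_A=0$, and has \emph{finite action} if $F_A\in L^2$. An \emph{instanton} is a finite action connection with anti-self-dual (ASD) curvature.

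On $\IR^4$, finite action Yang-Mills fields decay quartically \cite{U1}. On $\IR^3$, quadratic decay goes back to Jaffe and Taubes \cite{JT} for $SU(2)$ monopoles; see Fadel \cite{Fa} for $SU(2)$ Yang-Mills-Higgs fields on asymptotically conical manifolds. Cherkis, Larra\'in-Hubach and Stern \cite{CLS} studied instantons on the multi-Taub-NUT space $\TN_k$ whose holonomy around the circle at infinity is \emph{generic}, that is, has distinct eigenvalues. They proved quadratic decay, showed that the connection is a sum of abelian instantons up to $O(r^{-2})$, estimated the harmonic spinors, and computed the index of the Dirac operator when it is Fredholm. For Yang-Mills connections with generic holonomy they obtained the rate $r^{-3/2}$.

Recently Cherkis and Stern \cite{CS} proved quadratic decay for all instantons on $\TN_k$ and $\IR^3\times S^1$, together with an asymptotic decomposition whose error is $o(r^{-1})$. They left open whether this weaker error term reflects a real phenomenon. The proofs of quadratic decay in \cite{CLS} and \cite{CS} both use anti-self-duality. Here we remove that hypothesis, and we extend the remaining results of \cite{CLS} to all instantons.

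Let $\pi$ be a principal circle bundle over $\{x\in\IR^3: r=|x|\geq R_0\}$, with generator $\p_\tau$ of period $2\pi$ and connection form $\varpi$. Set $g_0=dx^2+\varpi^2$. \emph{When applied to a power of $r$, the symbols $O$ and $o$ include all derivatives}: $s=O(r^{-\beta})$ means $|\nabla^js|\leq C_jr^{-\beta-j}$ for every $j$. We write $O(r^{-\infty})$ if this holds for every $\beta$. The total space, with a metric $g$, is an \emph{ALF end} if for some $k\in\IZ$ and $\delta\in(0,1]$
\begin{equation}\label{alf}
d\varpi=-\tfrac k2\,\mathrm{vol}_{S^2}+O(r^{-2-\delta}),\qquad g=g_0+O(r^{-\delta}).
\end{equation}
A Riemannian four-manifold is an \emph{ALF space} if, after a constant rescaling, the complement of a compact set is finitely covered by an ALF end. This class contains the hyperk\"ahler ALF spaces of cyclic and of dihedral type, as well as the Euclidean Schwarzschild and Taub-bolt metrics. In Section~\ref{Sec:Decay} we prove:

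\begin{theoremA}
Let $A$ be a finite action Yang-Mills connection with any compact structure group, defined outside a compact subset of an ALF space. Then $F_A=O(r^{-2})$.
\end{theoremA}

An ALF end is of \emph{Gibbons-Hawking type} if
\begin{equation}\label{gh}
g=Vdx^2+V^{-1}\varpi^2+O(r^{-1-\delta}),\qquad d\varpi=*_3dV,\qquad V=1+\frac k{2r}+O(r^{-2}).
\end{equation}
We orient it by $dx^1\wedge dx^2\wedge dx^3\wedge\varpi$. The end of every hyperk\"ahler ALF space is finitely covered by one of this type \cite{CC}. For $\TN_k$, $k\geq1$, the metric is exactly $Vdx^2+V^{-1}\varpi^2$ with $V=1+\sum_{\sigma=1}^k\frac1{2|x-\nu_\sigma|}$; we have scaled the constant $\ell$ of \cite{CLS} to $1$.

Let $\cO(m)$ be the line bundle of degree $m$ on $S^2$, and let $\eta_m$ be its connection of curvature $-\frac{im}2\mathrm{vol}_{S^2}$. We pull both back to $\IR^3\setminus0$. Sections~\ref{Sec:YM} and~\ref{Sec:Inst} establish:

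\begin{theoremB}
Let $A$ be a finite action Yang-Mills connection on a Hermitian bundle $\cE$ over an ALF end.
\begin{enumerate}
\item[(i)] There are $\lambda_a\in[0,1)$, $\vartheta_a\in\IR$, $m_a\in\IZ$ and, outside a compact set, a unitary isomorphism $\cE\cong\bigoplus_a\pi^*\cO(m_a)$ under which
\[
A=\bigoplus_a\Big(\pi^*\eta_{m_a}-i\big(\lambda_a+\frac{\vartheta_a}{2r}\big)\varpi\Big)+o(r^{-1}).
\]
\item[(ii)] If the end is of Gibbons-Hawking type and $A$ is an instanton, the isomorphism can be chosen so that
\[
A=\bigoplus_a\Big(\pi^*\eta_{m_a}-i\big(\lambda_a+\frac{m_a}{2r}\big)\frac{\varpi}{V}\Big)+O(r^{-2}).
\]
\end{enumerate}
\end{theoremB}

Part (ii) answers the question of \cite{CS}. None of the exponents in Theorems A and B can be improved (Remark~\ref{sharp}).

On $\TN_k$ the spin bundle is $S^+\oplus S^-$, with $S^+$ flat and trivial. Let $D_A^\pm$ be the Dirac operator on $S^\pm\otimes\cE$. For an instanton, $D_A^+$ has no $L^2$ kernel, so $\mathrm{ind}_{L^2}D_A^-$ is the dimension of the space of $L^2$ harmonic spinors. The next two theorems are proved in Sections~\ref{Sec:Spin} and~\ref{Sec:Index}.

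\begin{theoremC}
Let $A$ be any instanton on $\TN_k$, and let $\psi\in L^2$ satisfy $D_A^-\psi=0$. If no $\lambda_a$ vanishes, then $\psi$ decays exponentially. Otherwise $\psi=O(r^{-2-m/2})$, where $m=\min\{|m_a|:\lambda_a=0\}$.
\end{theoremC}

\begin{theoremD}
For every instanton $A$ on $\TN_k$,
\[
\mathrm{ind}_{L^2}D_A^-=\frac1{8\pi^2}\int\tr F_A\wedge F_A+\sum_{\lambda_a\neq0}\Big(\big(\lambda_a-\tfrac12\big)m_a-\tfrac k2\lambda_a^2\Big)-\frac12\sum_{\lambda_a=0}|m_a|.
\]
\end{theoremD}

For distinct nonzero $\lambda_a$ this is the formula of \cite{CLS}, of which we obtain an independent proof. The last sum occurs only when the operator is not Fredholm. Related formulas are those of Pope \cite{Po} for abelian fields on $\TN_1$, of Nye and Singer \cite{NS} for Fredholm operators on $\IR^3\times S^1$, and of Kottke \cite{Ko} for Callias operators with degenerate potential.

As in \cite{CS}, we unwrap the fibers to apply $\ep$-regularity at large scales, and we extract a decaying Higgs field from the holonomy. In place of anti-self-duality we use the stress-energy identity, familiar from \cite{JT,Pr}, with a weight that is critical both for this identity and for Hardy's inequality. Theorem B(ii) comes from the observation that the failure of a monopole to be scale invariant is measured by a harmonic spinor. Theorem D follows from excision \cite{GL,DK} and a vanishing lemma.

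\subsubsection*{A Perspective}
A wider definition of ALF \cite{BG} allows the asymptotic Killing field to have orbits that do not close. The basic example, to which the Kerr metrics are asymptotic, is the flat manifold
\[
X_\theta=(\IR^3\times\IR)/\langle\sigma\rangle,\qquad\sigma(x,\tau)=(\mathrm{Rot}_\theta\,x,\tau+1),
\]
where $\mathrm{Rot}_\theta$ is the rotation by $\theta$ about the $x^3$-axis. If $\theta/2\pi$ is rational, then $X_\theta$ is finitely covered by $\IR^3\times S^1$ and Theorem A applies. It is natural to hope for the same decay at every angle. Section~\ref{Sec:Screw} shows that it fails at every other angle, even for instantons.

\begin{theoremE}
Let $\theta/2\pi$ be irrational, and let $\omega$ be a positive function with $\omega(r)\to0$ as $r\to\infty$. Then there is an $SU(2)$ instanton $A$ on $X_\theta$ with $\limsup_{r\to\infty}|F_A|/\omega(r)=\infty$.
\end{theoremE}

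Instantons on $X_\theta$ are studied under the name of rotating calorons by Cork and Harland \cite{CH}. Theorem E shows that at irrational angles their decay has to be imposed as a boundary condition. We do not treat the Kerr metrics themselves, nor the index on ALF spaces other than $\TN_k$.

\section{Analytic Preliminaries: Holonomy and the Higgs Field}\label{Sec:Prelim}

Fix a finite action Yang-Mills connection $A$, with curvature $F$, on a Hermitian bundle $\cE$ over an ALF end. Theorem A reduces to this case by means of a finite cover and a faithful unitary representation. We enlarge $R_0$ when convenient, and constants may depend on $A$. In Sections~\ref{Sec:Prelim}--\ref{Sec:Inst}, norms and integrals on the end refer to $g_0$, and $\|\cdot\|_x$ is the $L^2$ norm on the fiber over $x$.

Let $X_i$ be the horizontal lift of $\p/\p x^i$. It commutes with $\p_\tau$, and the frame $X_1,X_2,X_3,\p_\tau$ has covariant derivative $O(r^{-1-\delta})$ with respect to $g$. Put
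\[
e_i=F(\p_\tau,X_i),\qquad B_i=\tfrac12\textstyle\sum_{j,l}\epsilon_{ijl}F(X_j,X_l),\qquad T(R)=\displaystyle\int_{r\geq R}|F|^2,
\]
so that $|F|^2=|e|^2+|B|^2$. The subscripts $r$ and $S$ denote radial and spherical components.

\begin{lemma}\label{epreg}
There are $\ep_0,C_j>0$ with the following property. If $|x|\geq2R_0$, $1\leq\rho\leq|x|/4$ and $\rho\int_{\pi^{-1}B_\rho(x)}|F|^2\leq\ep_0$, then on the fiber over $x$
\[
|\nabla^jF|^2\leq C_j\rho^{-3-2j}\int_{\pi^{-1}B_\rho(x)}|F|^2.
\]
\end{lemma}
\begin{proof}
Over $B_{|x|/2}(x)$ write $\varpi=d\tau+O(r^{-1})$, and let $\tau$ range over $\IR$. A coordinate four-ball of radius $\rho$ centered over $x$ covers $\pi^{-1}B_\rho(x)$ at most $C\rho$ times. After we rescale it to unit radius, its metric is close to the Euclidean one, with uniform bounds on all derivatives, by \eqref{alf}. The action is scale invariant. Uhlenbeck's theorem \cite{U1}, \cite[Sec.~4.4]{DK} bounds each $|\nabla^jF|^2$ at the center of such a ball by a multiple of the action, provided the action is small.
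\end{proof}

Taking $\rho=1$ shows that every $\nabla^jF$ tends to zero at infinity. Taking $\rho=\min\{R/4,\ep_0/T(R/2)\}$ and integrating over $x$ gives, for large $R$,
\begin{equation}\label{gradF}
\int_{r\geq R}|\nabla F|^2\leq C\big(R^{-2}+T(R/2)^2\big)T(R/2).
\end{equation}

Let $H\in\Gamma(\End\cE)$ be the holonomy around the fibers. It satisfies $\nabla_\tau H=0$.

\begin{lemma}
The eigenvalues of $H$ converge as $r\to\infty$, uniformly in all directions, to constants $e^{2\pi i\lambda_a}$ with $\lambda_a\in[0,1)$.
\end{lemma}
\begin{proof}
By the variation formula for holonomy, the function $f=\tr H^j$ on the base satisfies $|df|(x)\leq C\|F\|_x$. So $df$ is bounded and square integrable. Extend $f$ to $\IR^3$. The Sobolev inequality gives a constant $c$ with $f-c\in L^6$, and since $f$ is Lipschitz, $f\to c$. Hence the characteristic polynomial of $H$ converges.
\end{proof}

Applying functional calculus near the limiting spectrum, we write
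\[
H=\exp2\pi(i\Lambda-\Phi).
\]
Here $\Lambda$ and $\Phi$ are smooth functions of $H$, $\Lambda$ is Hermitian with the constant eigenvalues $\lambda_a$, and $\Phi$ is skew-Hermitian and tends to zero. The eigenbundles of $\Lambda$ will be called \emph{blocks}. The operator
\[
L=\nabla_\tau+i\Lambda-\Phi
\]
has trivial holonomy on each fiber. It therefore generates a lift of the circle action to $\cE$, and this lift preserves $\Lambda$ and $\Phi$.

Consider the compact group generated by this action and by multiplication of each block by a constant phase. It preserves $\nabla_\tau$. Let $A^0$ be the average of $A$ under this group, let $\nabla^0_i$ be its covariant derivative along $X_i$, and write $A=A^0+\alpha$. On sections of $\End\cE$, averaging is a fiberwise $L^2$-orthogonal projection $\Pi_0$. Put $\Pi_1=1-\Pi_0$. Then $\alpha=\sum\alpha_idx^i$ and $\Pi_0\alpha_i=0$.

The operator $\nabla_\tau-\ad\Phi=L-i\ad\Lambda$ has its spectrum in the fixed discrete set $\bigcup_{a,b}i(\IZ+\lambda_a-\lambda_b)$, and its kernel is the image of $\Pi_0$. Since $\ad\Phi$ is small and commutes with it,
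\begin{equation}\label{gap}
\|\Pi_1s\|_x\leq C^j\|\nabla_\tau^js\|_x\qquad\text{for all }j\geq0\text{ and }s\in\Gamma(\End\cE).
\end{equation}

\begin{lemma}
We have
\begin{equation}\label{split}
\Pi_0e=-\nabla^0\Phi,\qquad\|\alpha\|_x\leq C\|\Pi_1e\|_x,
\end{equation}
and, for large $R$,
\begin{gather}
\int_{r\geq R}|\Pi_1e|^2\leq C\big(R^{-2}+T(R/2)^2\big)T(R/2),\label{massive}\\
\int_{r=R}|\Phi|^2\leq R\int_{r\geq R}|\nabla_r^0\Phi|^2,\qquad\int_{r\geq R}\frac{|\Phi|^2}{r^2}\leq4T(R).\label{hardy}
\end{gather}
\end{lemma}
\begin{proof}
Since $L$ and $\Lambda$ commute with $\nabla_i^0$,
\[
e_i=[\nabla_\tau,\nabla^0_i+\alpha_i]=-\nabla_i^0\Phi+\nabla_\tau\alpha_i.
\]
The two terms lie in the images of $\Pi_0$ and $\Pi_1$ respectively. With \eqref{gap} this gives \eqref{split}. Also $\|\Pi_1e\|_x\leq C(\|\nabla F\|_x+r^{-1}\|F\|_x)$ by \eqref{gap}, so \eqref{massive} follows from \eqref{gradF}.

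A function $f(r)$ tending to zero satisfies $Rf(R)^2\leq\int_R^\infty r^2f'^2dr$ by Cauchy-Schwarz, and $\int_R^\infty f^2dr\leq4\int_R^\infty r^2f'^2dr$ by Hardy's inequality. Applying these to $|\Phi|$ along rays gives \eqref{hardy}.
\end{proof}

\section{Quadratic Decay of Yang-Mills Curvature}\label{Sec:Decay}

For large $R$ let $w=\min\{r,R\}$ and $\chi=\zeta w$, where $\zeta(r)$ is a fixed cutoff that vanishes near $R_0$ and equals $1$ for $r\geq2R_0$. All errors will be bounded by the finite quantity
\[
\cR(R)=1+\int w\Big(|\Pi_1e|^2+r^{-\delta}\big(|F|^2+r^{-2}|\Phi|^2\big)\Big).
\]
The summand $1$ accounts for the region $r\leq2R_0$. Constants in this section are independent of $R$.

\subsection{Two Weighted Estimates}

\begin{lemma}\label{electric}
$\displaystyle\int_{r\leq R}r^{-1}|\nabla^0(r\Phi)|^2+\frac R2\int_{r\geq R}|\nabla^0\Phi|^2\leq C\cR(R)$.
\end{lemma}
\begin{proof}
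We test the Yang-Mills equation against $\beta=\chi\Phi\varpi$. We have
\[
d_A\beta=\sum_i\big(\chi\nabla_i^0\Phi+(\p_i\chi)\Phi+\chi[\alpha_i,\Phi]\big)dx^i\wedge\varpi+\chi\Phi\,d\varpi,
\]
so $\|d_A\beta\|_x\leq Cw(\|F\|_x+r^{-1}\|\Phi\|_x)$ by \eqref{split}. By \eqref{hardy}, both $d_A\beta$ and $\beta/r$ are in $L^2$. We may therefore cut off at infinity and conclude that $F$ is orthogonal to $d_A\beta$ in $L^2(g)$.

Replacing $g$ by $g_0$ changes this inner product by at most $C\cR(R)$. The term containing $d\varpi$ obeys the same bound. So does the commutator term, because it lies in the image of $\Pi_1$ and pairs only with $\Pi_1e$. The other two terms pair only with $\Pi_0e=-\nabla^0\Phi$. Thus
\[
\Big|\int\chi|\nabla^0\Phi|^2+\chi'\langle\nabla_r^0\Phi,\Phi\rangle\Big|\leq C\cR(R).
\]
Where $\chi=r$, the integrand equals $r^{-1}|\nabla^0(r\Phi)|^2-\frac12r^{-2}\p_r(r^2|\Phi|^2)$. Hence
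\[
\int_{r\leq R}r^{-1}|\nabla^0(r\Phi)|^2-\frac12\int_{r=R}|\Phi|^2+R\int_{r\geq R}|\nabla^0\Phi|^2\leq C\cR(R).
\]
Now apply the first inequality of \eqref{hardy}.
\end{proof}

\begin{lemma}\label{magnetic}
$\displaystyle\Big|\int_{r\leq R}r\big(|B_S|^2-|e_S|^2\big)+\frac R2\int_{r\geq R}\big(|B|^2-|e|^2\big)\Big|\leq C\cR(R)$.
\end{lemma}
\begin{proof}
The stress-energy tensor $\Theta(v,v)=|\iota_vF|_g^2-\frac12|v|_g^2|F|_g^2$ of a Yang-Mills field is divergence free. Let $Z$ be the horizontal lift of $f\p_r$, with $f=r\chi$. Since $|Z|/r$ and $|\nabla Z|$ are bounded and $\Theta\in L^1$, a cutoff at infinity gives $\int\langle\Theta,\mathcal L_Zg\rangle_g\,dv_g=0$.

By \eqref{alf}, $\frac12\mathcal L_Zg$ differs from $f'dr^2+\frac fr(dx^2-dr^2)$ by at most $Cwr^{-\delta}$. Up to $Cr^{-\delta}|F|^2$,
\[
\Theta(X_i,X_j)=\langle e_i,e_j\rangle-\langle B_i,B_j\rangle+\tfrac12\delta_{ij}(|B|^2-|e|^2).
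\]
Put $P=|B_r|^2-|e_r|^2$ and $Q=|B_S|^2-|e_S|^2$. The radial component of the last expression is $\frac12(Q-P)$, and its spherical trace is $P$. Therefore
\[
\Big|\int\tfrac12f'(Q-P)+\tfrac frP\Big|\leq C\cR(R).
\]
The integrand is $rQ$ where $f=r^2$, and $\frac R2(P+Q)$ where $f=Rr$.
\end{proof}

\subsection{Absorbing the Error}

\begin{proposition}\label{tail}
The function $RT(R)$ is bounded, and
\begin{equation}\label{dissip}
\int\Big(r|B_S|^2+r^{-1}|\nabla^0(r\Phi)|^2\Big)<\infty.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{split}, Lemma~\ref{electric} bounds $\int_{r\leq R}r|e_S|^2+R\int_{r\geq R}|e|^2$ by $C\cR(R)$. Combining this with Lemma~\ref{magnetic} gives
\begin{equation}\label{both}
RT(R)+\int_{r\leq R}\Big(r|B_S|^2+r^{-1}|\nabla^0(r\Phi)|^2\Big)\leq C\cR(R).
\end{equation}
Let $\mu=\mu(R)=\sup_{R_0\leq s\leq R}sT(s)$. Fix a large $R_1$, let $R\geq R_1$, and put $T_1=T(R_1/2)$ and $s_j=2^jR_1$. On $\{r\geq R_1\}$ we have $w\leq2\sum_{s_j\leq R}s_j1_{\{r\geq s_j\}}$. So \eqref{massive} and \eqref{hardy} give
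\[
\cR(R)\leq C(R_1)+C\sum_{s_j\leq R}\Big(s_j^{1-\delta}T(s_j/2)+s_jT(s_j/2)^3\Big),
\]
where the second constant is independent of $R_1$. In this sum $T(s_j/2)\leq\min\{T_1,2\mu/s_j\}$. The first terms add up to at most $CR_1^{-\delta}\mu$. The second terms add up to at most
\[
\sum_{s_j\leq\mu/T_1}s_jT_1^3+\sum_{s_j>\mu/T_1}8\mu^3s_j^{-2}\leq CT_1^2\mu.
\]
Thus $\cR(R)\leq C(R_1)+C(R_1^{-\delta}+T_1^2)\mu(R)$. On the other hand, $\cR$ is nondecreasing, so $\mu(R)\leq C\cR(R)$ by \eqref{both}. For $R_1$ large these two inequalities bound $\cR(R)$ independently of $R$. The proposition follows from \eqref{both}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{tail}, Lemma~\ref{epreg} applies for large $|x|$ with $\rho=c|x|$, where $c>0$ is a small constant. It gives $|\nabla^jF|^2\leq C_jr^{-4-2j}$.
\end{proof}

\section{Asymptotic Form of a Yang-Mills Connection}\label{Sec:YM}

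The circle action generated by $L$ identifies $\cE$ with $\pi^*W$ for a bundle $W$ on the base, and
\begin{equation}\label{reduced}
A^0=\pi^*\eta+(\Phi-i\Lambda)\varpi,\qquad F_{A^0}=F_\eta+\nabla\Phi\wedge\varpi+(\Phi-i\Lambda)d\varpi.
\end{equation}
Here $\eta$ is a connection on $W$ preserving the blocks. On the base, $\nabla$ denotes its covariant derivative.

\begin{lemma}\label{reduce}
We have $\alpha=O(r^{-\infty})$, $\Phi=O(r^{-1})$, $F_\eta=O(r^{-2})$, and
\begin{equation}\label{ymh}
\nabla^*\nabla\Phi=O(r^{-3-\delta}),\qquad d_\eta^*F_\eta=[\nabla\Phi,\Phi]+O(r^{-3-\delta}).
\end{equation}
\end{lemma}
\begin{proof}
Theorem A gives $|\nabla_\tau^je_i|\leq C_jr^{-2-j}$. By \eqref{gap} and \eqref{split}, $\|\alpha\|_x$ decays faster than any power of $r$. On unwrapped balls of a fixed radius there are gauges in which $A$ is uniformly bounded in every $C^j$. The form $\alpha$ is obtained from $A$ by parallel transport, functional calculus and averaging, so it too is bounded in every $C^j$. Interpolation gives $\alpha=O(r^{-\infty})$.

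The bounds on $\Phi$ and $F_\eta$ now follow from \eqref{reduced}, Theorem A, and $\Phi\to0$. In the frame $X_i,\p_\tau$, the Yang-Mills equation reads $\sum_\mu\nabla_\mu(F_{\mu\nu})=O(r^{-3-\delta})$. Substituting \eqref{reduced}, and using that $\mathrm{vol}_{S^2}$ is coclosed on $\IR^3\setminus0$, we obtain \eqref{ymh}.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Put $t=\log r$ and $\Psi=r\Phi$, and use the product metric on $\IR\times S^2$. Then $F_\eta$ and $\Psi$ are bounded with all their derivatives. By \eqref{dissip} and \eqref{reduced}, $\nabla\Psi$ and $\iota_{\p_t}F_\eta$ are square integrable. They therefore tend to zero.

By Uhlenbeck compactness \cite{U2}, every sequence of translates of $(\eta,\Psi)$ going to infinity has a subsequence that converges in $C^\infty_{\rm loc}$, up to gauge transformations of the blocks. In the limit $\Psi$ is parallel and the connection is pulled back from $S^2$. By \eqref{ymh} the limit connection is Yang-Mills, so $*_{S^2}F_\eta$ is parallel. It commutes with $\Psi$, since $\Psi$ is parallel. Hence the limit is a direct sum of line bundles $(\cO(m_a),\eta_{m_a})$ on which $\Lambda=\lambda_a$ and $\Psi=-i\vartheta_a/2$.

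We claim that the limit is unique. Let $P$ be the projection onto a block, and let $p(t)=\int_{S^2}\tr P(i\Psi)^j$. The first equation of \eqref{ymh} gives
\[
|\nabla_t^2\Psi-\nabla_t\Psi-\nabla_{S^2}^*\nabla_{S^2}\Psi|\leq Ce^{-\delta t},
\quad\text{so}\quad|p''-p'|\leq Ce^{-\delta t}+C\int_{S^2}|\nabla\Psi|^2.
\]
The last expression is integrable in $t$, and $p'\to0$. Hence $p$ converges. So the $\vartheta_a$ occurring in each block do not depend on the subsequence. The integers $m_a$ are bounded, and consequently there are only finitely many possible limits. They are distinguished by finitely many of the continuous functions $t\mapsto\int_{S^2}\tr P(i\Psi)^j(i*_{S^2}F_\eta)^l$. A bounded continuous curve with finitely many limit points converges. This proves the claim.

We thus have block preserving isomorphisms $u_j$ from the limit bundle to $W$ over $[j-1,j+2]\times S^2$, such that $u_j^*(\eta,\Psi)$ approaches the limit in $C^\infty$. By Arzel\`a-Ascoli, the $C^\infty$ distance from $u_j^{-1}u_{j+1}$ to the compact automorphism group of the limit tends to zero. Composing the $u_j$ successively with automorphisms, we arrange that $u_j^{-1}u_{j+1}\to1$. Cutting off the logarithms of these transition maps joins the $u_j$ into a single isomorphism. Under it, in the Euclidean metric,
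\[
\eta=\textstyle\bigoplus_a\eta_{m_a}+o(r^{-1}),\qquad\Phi=-\frac i{2r}\mathrm{diag}(\vartheta_a)+o(r^{-1}).
\]
Together with \eqref{reduced} and Lemma~\ref{reduce}, this proves the assertion.
\end{proof}

\section{Asymptotic Form of an Instanton}\label{Sec:Inst}

\subsection{A Spectral Gap}

Let $I_1,I_2,I_3$ be the unit imaginary quaternions, acting on $\IC^2$, with $I_1I_2=I_3$. Given a connection $\eta$ and a skew-Hermitian endomorphism $\phi$ of a bundle $W$ over a domain in $\IR^3$, put $\cD=\sum I_j\nabla_j$ on $\IC^2\otimes W$. Expanding the product gives
\begin{equation}\label{weitz}
(\cD-\phi)(\cD+\phi)=\nabla^*\nabla-\phi^2+\sum_jI_jE_j,\qquad E:=*_3F_\eta+\nabla\phi.
\end{equation}
The Dirac monopole $(\eta_d,-\frac{id}{2r})$ has $E=0$. The next lemma combines a computation of indicial roots (compare \cite{Ko,Me}) with a standard argument for differential equations in Hilbert space \cite{AN}.

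\begin{lemma}\label{cone}
Suppose that $(\eta,\phi)=\bigoplus_a(\eta_{d_a},-\frac{id_a}{2r})+b$ outside a ball, with $b=o(r^{-1})$. Put $\nu=2+\frac12\min_a|d_a|$. Let $u=O(r^{-1})$ satisfy $(\cD-\phi)u=O(r^{-1-\gamma})$ for some $\gamma>\nu$. Then $u=O(r^{-\beta})$ for every $\beta<\nu$. If moreover $b=O(r^{-1-\ep})$ for some $\ep>0$, then $u=O(r^{-\nu})$.
\end{lemma}
\begin{proof}
First consider one Dirac monopole. In polar coordinates $\cD=I_r(\p_r+r^{-1}(1+D_S))$, where $I_r=\sum x^jI_j/r$ and $D_S$ is the Dirac operator of $S^2$ twisted by $\cO(d)$. This operator anticommutes with the involution $\Gamma=iI_r$. Its spectrum is classical: the nonzero eigenvalues are $\pm\sqrt{l(l+|d|)}$ for integers $l\geq1$, and the kernel has dimension $|d|$. We have
\[
rI_r^{-1}(\cD\mp\phi)=\p_t+1+D_S\mp\tfrac d2\Gamma.
\]
Set $\cT=1+D_S-\frac d2\Gamma$. On $(\ker D_S)^\perp$ its eigenvalues are of the form $1\pm(l+\frac{|d|}2)$ with $l\geq1$.

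On $\ker D_S$, with $d\neq0$, the possible eigenvalues are $1\pm\frac{|d|}2$. The plus sign would produce a nonzero solution of $(\cD+\phi)v=0$ that is homogeneous of degree $q=\frac{|d|}2-1$. By \eqref{weitz}, $(\nabla^*\nabla+\frac{d^2}{4r^2})v=0$, which forces $q(q+1)\geq d^2/4$. This is false. It follows that the self-adjoint operator $\cT$ of the direct sum has no spectrum in $(\frac12,\nu)$.

Now write the equation for $u$ in $L^2(S^2)$ as $u'+\cT u=h$, where $h=f+K(t)u$, $\|f\|\leq Ce^{-\gamma t}$ and $\|K(t)\|\to0$. Let $P_+$ and $P_-$ be the spectral projections of $\cT$ for $[\nu,\infty)$ and $(-\infty,\frac12]$. Since $\|u\|\leq Ce^{-t}$,
\begin{equation}\label{duhamel}
u(t)=e^{-(t-t_0)\cT}P_+u(t_0)+\int_{t_0}^te^{-(t-s)\cT}P_+h\,ds-\int_t^\infty e^{(s-t)\cT}P_-h\,ds.
\end{equation}
For $1\leq\beta<\nu$, both integral operators are bounded in the norm $\sup_{t\geq t_0}e^{\beta t}\|\cdot\|$, uniformly in $t_0$. Take $t_0$ large and regard the first term as fixed. The right side of \eqref{duhamel} is then a contraction both for the weight $1$ and for the weight $\beta$. The two fixed points agree, so $\|u\|\leq Ce^{-\beta t}$.

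If $\|K(t)\|\leq Ce^{-\ep t}$, it follows that $\|h\|\leq Ce^{-\nu't}$ for some $\nu'>\nu$. Then \eqref{duhamel} gives $\|u\|\leq Ce^{-\nu t}$. Elliptic estimates on the cylinder turn these bounds into pointwise bounds on all derivatives.
\end{proof}

\subsection{The Dilation Spinor}

\begin{proof}[Proof of Theorem B(ii)]
Define $\phi=O(r^{-1})$ by $\phi-i\Lambda=V(\Phi-i\Lambda)$, so that
\[
A^0=\pi^*\eta+(\phi-i\Lambda)\frac\varpi V.
\]
The ASD forms of $Vdx^2+V^{-1}\varpi^2$ are the forms $\beta\wedge\varpi-V*_3\beta$ with $\beta$ a horizontal one-form. By \eqref{reduced}, $F_{A^0}$ is the sum of such a form and $*_3E$; this is Kronheimer's reduction \cite{Kr}. So \eqref{gh}, Theorem A and Lemma~\ref{reduce} give
\begin{equation}\label{bog}
E=*_3F_\eta+\nabla\phi=O(r^{-3-\delta}).
\end{equation}
In the limit found in Section~\ref{Sec:YM}, this says that $m_a=\vartheta_a+k\lambda_a$. Hence
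\begin{equation}\label{close}
(\eta,\phi)=\bigoplus_a\Big(\eta_{m_a},-\frac{im_a}{2r}\Big)+b,\qquad b=o(r^{-1}).
\end{equation}

Put $\mathbf x=\sum x^jI_j$ and $Q=\sum I_j\nabla_j\phi$, and define
\[
\xi=Q\mathbf x-\phi=\Big(\sum_jI_j\nabla_j(r\phi)\Big)\frac{\mathbf x}r.
\]
This is a section of $\End\IC^2\otimes\End W$, that is, a pair of spinors with values in $\End W$. It is $O(r^{-1})$, and it determines $\nabla(r\phi)$ algebraically. Direct computation gives
\[
(\cD-\ad\phi)\phi=Q,\qquad(\cD+\ad\phi)(\phi\mathbf x)=Q\mathbf x-3\phi=\xi-2\phi.
\]
By the Bianchi identity, $\nabla^*\nabla(\phi\mathbf x)=(d_\eta^*E)\mathbf x-2Q$. Applying \eqref{weitz} on $\End W$ to $\phi\mathbf x$, we see that the terms $\pm2Q$ cancel:
\[
(\cD-\ad\phi)\xi=\Big(d_\eta^*E+\sum_jI_j[E_j,\phi]\Big)\mathbf x=O(r^{-3-\delta}).
\]
Lemma~\ref{cone} applies to $\End W$, with $\nu=2$ and $\gamma=2+\delta$. It yields
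\begin{equation}\label{rate}
\nabla(r\phi)=O(r^{-\beta})
\end{equation}
with $\beta=3/2$.

Suppose that \eqref{rate} holds for some $\beta\in(1,2]$. Then $\nabla_S\phi=O(r^{-1-\beta})$, and so $\iota_{\p_r}F_\eta=O(r^{-1-\beta})$ by \eqref{bog}. On the cylinder, $\nabla_t(r\phi)$ and $\iota_{\p_t}F_\eta$ are thus bounded by multiples of $e^{(1-\beta)t}$, as are all their covariant derivatives. In a radially parallel gauge they equal $\p_t(r\phi)$ and $\p_t\eta$. Integrating in $t$, and inducting on the number of derivatives, we find that $(\eta,r\phi)$ converges in each $C^j(S^2)$ at the rate $e^{(1-\beta)t}$. By the uniqueness proved in Section~\ref{Sec:YM}, the limit is isomorphic, block by block, to the model in \eqref{close}. So in this gauge \eqref{close} holds with $b=O(r^{-\beta})$.

Taking $\beta=3/2$, we obtain a gauge to which the last assertion of Lemma~\ref{cone} applies. It gives \eqref{rate} with $\beta=2$, and therefore $b=O(r^{-2})$. Since $A-A^0=O(r^{-\infty})$, the proof is complete.
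\end{proof}

\begin{remark}\label{sharp}
A harmonic function $h$ with integral flux defines an abelian instanton $\pi^*\eta-ih\varpi/V$, where $F_\eta=i*_3dh$. For $h=\frac1{2r}$ the curvature decays exactly quadratically. For $h=\frac1{2|x-\nu_1|}-\frac1{2|x-\nu_2|}$ on $\TN_2$, the model is flat and the curvature decays exactly cubically. So Theorems A and B(ii) are sharp.

To see that B(i) is sharp, consider static spherically symmetric $SU(2)$ fields on the end of $\IR^3\times S^1$. In the 't Hooft-Polyakov ansatz \cite[Ch.~8]{MS}, with gauge profile $v$ and Higgs profile $q/r$, the Yang-Mills equations are
\[
v_{tt}-v_t=v(v^2+q^2-1),\qquad q_{tt}-q_t=2qv^2.
\]
Let $\beta>0$. At the equilibrium $v=0$, $q^2=1+\beta+\beta^2$, the linearization has eigenvalues $-\beta,0,1,1+\beta$. A nonconstant orbit in the stable manifold has finite action near infinity, and $|B_S|$, which is a multiple of $|v_t|/r^2$, has exact order $r^{-2-\beta}$. The model has $B_S=0$. Since $\beta$ is arbitrary, the error in B(i) cannot be replaced by $O(r^{-1-\ep})$ for any fixed $\ep>0$.
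\end{remark}

\section{Decay of Harmonic Spinors}\label{Sec:Spin}

In this section and the next we work on $\TN_k$ with its own metric. Let $c^j$, $1\leq j\leq3$, and $c^4$ denote Clifford multiplication by $V^{1/2}dx^j$ and $V^{-1/2}\varpi$. On $S^+$, where $-c^1c^2c^3c^4=1$, the endomorphisms $I_j=c^jc^4$ are multiples of the K\"ahler forms. They are therefore parallel, and $I_1I_2=I_3$. We identify $S^+$ with $\IC^2$ by parallel spinors. Away from the $\nu_\sigma$, we write a section of $S^-\otimes\cE$ as $\psi=V^{-1/2}c^4u$. Then $\|\psi\|_{L^2}^2=\int|u|^2\,dx\,\varpi$, and
\begin{equation}\label{dirac}
D_A^+s=V^{-1/2}c^4\Big(\sum I_j\nabla_{X_j}+V\nabla_\tau\Big)s,\qquad
D_A^-\psi=V^{-1}\Big(\sum I_j\nabla_{X_j}-V\nabla_\tau\Big)u.
\end{equation}
The first formula is the definition, and the second is its adjoint. The Lichnerowicz formula on $S^+$ reads
\begin{equation}\label{lich}
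D_A^-D_A^+=\nabla^*\nabla+c(F_A^+).
\end{equation}

\begin{proof}[Proof of Theorem C]
By Theorem A, the curvature and its derivatives obey scale invariant bounds on the unwrapped balls of Lemma~\ref{epreg} with $\rho=cr$. Interior estimates on these balls give $u=O(r^{-3/2})$.

Let $W_0=\ker\Lambda\subset W$. On each fiber the kernel of $\nabla_\tau-\Phi=L-i\Lambda$ is $W_0$, and $\nabla_\tau$ is uniformly invertible on its complement. Let $u_0$ be the projection of $u$ onto this kernel. As in Lemma~\ref{reduce}, $u-u_0=O(r^{-\infty})$. Since $\phi=V\Phi$ on $W_0$, equation \eqref{dirac} gives $(\cD-\phi)u_0=O(r^{-\infty})$. We have shown that \eqref{close} holds on each block with $b=O(r^{-2})$. If $W_0\neq0$, Lemma~\ref{cone} gives $u_0=O(r^{-2-m/2})$, as required.

If $W_0=0$, then $\|\nabla s\|_x\geq c\|s\|_x$ on distant fibers for every section $s$ of $S^-\otimes\cE$, and we use Agmon's argument as in \cite{CLS}. For $f=e^{\ep\min\{r,R\}}$, the Lichnerowicz formula on $S^-$ gives
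\[
\|\nabla(f\psi)\|^2_{L^2}\leq\int(\ep^2+C|F_A|)f^2|\psi|^2.
\]
For small $\ep$ this bounds $\|f\psi\|_{L^2}$ independently of $R$. So $e^{\ep r}\psi\in L^2$, and local estimates give pointwise exponential decay.
\end{proof}

\section{The Index Theorem}\label{Sec:Index}

\subsection{Comparison of Instantons}

Let $\cH_A$ be the completion of $C_c^\infty(S^+\otimes\cE)$ in the norm $\|\nabla s\|_{L^2}$. Kato's inequality, and Hardy's inequality on $\IR^3$ centered at each $\nu_\sigma$, give
\begin{equation}\label{hardyTN}
\|s/(1+r)\|_{L^2}\leq C\|\nabla s\|_{L^2}.
\end{equation}
If $F_A^+$ has compact support, then by \eqref{lich} and Rellich's lemma the operator $D_A^+:\cH_A\to L^2$ has closed range and finite dimensional kernel. Let $N(A)\in\IZ\cup\{\infty\}$ be minus its index. This number is unchanged by compact perturbations and by small perturbations of the operator.

For an instanton, $D_A^+$ is an isometry from $\cH_A$ into $L^2$, and the orthogonal complement of its range is the $L^2$ kernel of $D_A^-$. So $N(A)=\mathrm{ind}_{L^2}D_A^-$, whatever the holonomy. Put $\mathsf c(A)=\frac1{8\pi^2}\int\tr F_A\wedge F_A$.

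\begin{lemma}\label{compare}
Let $A$ and $A'$ be instantons on bundles that are identified outside a compact set, and let $b=A'-A$. Suppose either that $b=O(r^{-2})$, or that $b=O(r^{-1})$ and neither limiting holonomy has the eigenvalue $1$. Then $N(A)-\mathsf c(A)=N(A')-\mathsf c(A')$.
\end{lemma}
\begin{proof}
Let $\tilde A=A+\zeta b$, where $\zeta$ is a cutoff equal to $1$ near infinity. Multiplication by $\zeta b$ is compact from $\cH_A$ and from $\cH_{\tilde A}$ to $L^2$. In the first case this follows from \eqref{hardyTN}. In the second, the invertibility of $\nabla_\tau$ on distant fibers shows that both spaces embed in $L^2$. Hence $\cH_A=\cH_{\tilde A}$ and $N(A)=N(\tilde A)$. Also $\mathsf c(A)=\mathsf c(\tilde A)$, because the relative Chern-Simons form is $O(r^{-3})$ and the hypersurface $\{r=R\}$ has volume at most $CR^2$.

Choose $R$ so that $\tilde A=A'$ for $r\geq R/2$. Embed $\{r\leq R\}$ isometrically in a closed spin manifold by doubling. Extend $\tilde A$ and $A'$ to connections $\tilde A_*$ and $A'_*$ on it that agree off $\{r\leq R/2\}$. Consider the operators
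\[
D^+_{\tilde A}\oplus D^+_{A'_*}\qquad\text{and}\qquad D^+_{A'}\oplus D^+_{\tilde A_*}.
\]
Rotate the two summands into each other by an angle that decreases from $\pi/2$ to $0$ across $R/2\leq r\leq R$. This conjugates one operator into the other, up to a compactly supported term of order zero. Thus $N(\tilde A)+N(A'_*)=N(A')+N(\tilde A_*)$. By the Atiyah-Singer theorem,
\[
N(\tilde A_*)-N(A'_*)=\mathsf c(\tilde A_*)-\mathsf c(A'_*)=\mathsf c(\tilde A)-\mathsf c(A').\qedhere
\]
\end{proof}

\subsection{The Abelian Contribution}

Place the origin at $\nu_1$. For $\lambda\in\IR$ and $m\in\IZ$ set
\[
A_{\lambda,m}=\pi^*\eta_m-ih\frac\varpi V,\qquad h=\lambda+\frac m{2r}.
\]
This extends to a smooth abelian instanton on $\TN_k$. Indeed $\varpi/V$ is smooth. Near $\nu_1$, a gauge transformation replaces $h$ by the smooth function $h-mV$, and $\eta_m$ by a connection that is smooth on the base. On $\IR^3$ we have $\sum\p_j^2(h^2/V)=2V|d(h/V)|^2$. Evaluating the flux at infinity and at $\nu_1$ gives
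\begin{equation}\label{action}
\mathsf c(A_{\lambda,m})=\frac1{2\pi}\int_{\IR^3}V|d(h/V)|^2dx=\tfrac12\big(k\lambda^2-2\lambda m+m^2\big).
\end{equation}

The circle acts on $\IC^2\otimes\pi^*\cO(m)$ and commutes with the operators \eqref{dirac}. So the Fourier modes $u_\kappa$ of an $L^2$ harmonic spinor, defined by $\p_\tau u_\kappa=i\kappa u_\kappa$, are again $L^2$ harmonic spinors.

\begin{lemma}\label{vanish}
If $h-\kappa V$ is everywhere positive or everywhere negative, or if $h=0$ and $\kappa=0$, then $u_\kappa=0$.
\end{lemma}
\begin{proof}
By \eqref{dirac}, $\big(\sum I_j\nabla_{X_j}+i(h-\kappa V)\big)u_\kappa=0$. The operator $\sum I_j\nabla_{X_j}$ is symmetric for the measure $dx\,\varpi$. Pair the equation with $\chi u_\kappa$, where $\chi\in C_c^\infty(\IR^3\setminus\{\nu_\sigma\})$, and take imaginary parts:
\[
\Big|\int\chi(h-\kappa V)|u_\kappa|^2dx\,\varpi\Big|\leq\int|d\chi||u_\kappa|^2dx\,\varpi.
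\]
We have $u_\kappa\in L^2$, and $|u_\kappa|^2\leq C|x-\nu_\sigma|^{-1}$ near $\nu_\sigma$. So the right side tends to zero for the usual cutoffs $\chi\to1$. This settles the case of constant sign. If $h=0$ and $\kappa=0$, then $u_0$ is an $L^2$ harmonic function on $\IR^3$ with removable singularities, and so it vanishes.
\end{proof}

\begin{proposition}\label{abelian}
For $0<\lambda<1$ we have $N(A_{\lambda,m})=\frac12m(m-1)$. Moreover $N(A_{0,m})=\frac12|m|(|m|-1)$.
\end{proposition}
\begin{proof}
Let $0<\lambda<1$. If $m\in\{0,1\}$, then $h-\kappa V$ is positive for $\kappa\leq0$ and negative for $\kappa\geq1$. By Lemma~\ref{vanish}, $N(A_{\lambda,0})=N(A_{\lambda,1})=0$.

An isomorphism $\cO(m+1)\oplus\cO(m-1)\cong\cO(m)\oplus\cO(m)$ of smooth Hermitian bundles on $S^2$ identifies $A_{\lambda,m+1}\oplus A_{\lambda,m-1}$ with $A_{\lambda,m}\oplus A_{\lambda,m}$ up to $O(r^{-1})$. By Lemma~\ref{compare} and \eqref{action},
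\[
N(A_{\lambda,m+1})+N(A_{\lambda,m-1})=2N(A_{\lambda,m})+1.
\]
The first formula follows by induction in both directions.

Complex conjugation gives $N(A_{0,m})=N(A_{0,-m})$, so for the second formula we may take $m\geq0$. By Lemma~\ref{vanish}, the mode $\kappa=0$ then contributes nothing to $N(A_{\lambda,m})$ for any $\lambda\geq0$. Let $\cH^\perp\subset\cH_{A_{0,m}}$ be the closed span of the other modes. On these $\nabla_\tau$ is uniformly invertible for large $r$, so $\cH^\perp$ embeds in $L^2$ by \eqref{hardyTN}. Hence
\[
D^+_{A_{\lambda,m}}-D^+_{A_{0,m}}=-i\lambda c(\varpi/V)
\]
has norm at most $C\lambda$ as a map from $\cH^\perp$ to the nonzero modes of $L^2$. For small $\lambda$ the two operators are injective there and have the same index. So $N(A_{0,m})=N(A_{\lambda,m})$ for small $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Theorem B(ii), Lemma~\ref{compare} applies to $A$ and $\bigoplus_aA_{\lambda_a,m_a}$. By Proposition~\ref{abelian} and \eqref{action}, $N(A_{\lambda,m})-\mathsf c(A_{\lambda,m})$ equals $(\lambda-\frac12)m-\frac k2\lambda^2$ if $0<\lambda<1$, and $-\frac12|m|$ if $\lambda=0$. Summing over $a$ gives the formula.
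\end{proof}

\section{Irrational Screw Motions}\label{Sec:Screw}

An axially symmetric monopole defines an instanton on every $X_\theta$. When $\theta/2\pi$ is irrational, we shall find infinitely many of these with matching holonomies and summable actions, and glue them far apart along the axis.

\subsection{Correcting an Approximate Solution}

We use the method of Taubes \cite[Ch.~IV]{JT}, \cite{Ta}. Let $G$ be the scalar Green operator of $X_\theta$, obtained by lifting to $\IR^4$ and convolving with $(4\pi^2|\cdot|^2)^{-1}$. Each slab of unit thickness in $\tau$ is a fundamental domain. Splitting the convolution into a unit ball and the remaining parts of these slabs gives $\|Gf\|_\infty\leq C(\|f\|_1+\|f\|_\infty)$. Define
\[
\|f\|_Y=\|f\|_\infty+\big\|G|f|\big\|_\infty+\Big(\int|f|\,G|f|\Big)^{1/2}.
\]
This is a Banach norm, monotone in $|f|$, and $\|f\|_Y\leq C(\|f\|_1+\|f\|_\infty)$. For $p$ on the axis, let $U(p,R)=\{|x-p|\leq R\}\subset X_\theta$. On functions independent of $\tau$, $G$ is the Newton potential of $\IR^3$. So for $R\geq1$,
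\begin{equation}\label{indicator}
\|1_{U(p,R)}\|_Y\leq CR^{5/2}.
\end{equation}

\begin{proposition}\label{taubes}
For each $K$ there are $\ep,C_K>0$ with the following property. Let $A$ be a smooth $SU(2)$ connection on $X_\theta$ with $\|F_A\|_2+\|F_A\|_\infty+\|\nabla F_A\|_\infty\leq K$ and $\|F_A^+\|_Y\leq\ep$. Then there is an instanton $A'$ such that, for every smooth compactly supported $\zeta$ with $0\leq\zeta\leq1$,
\begin{equation}\label{local}
\Big|\int\zeta^2|F_{A'}|^2-\int\zeta^2\tr F_A\wedge F_A\Big|\leq C_K\|d\zeta\|_\infty.
\end{equation}
\end{proposition}
\begin{proof}
For an adjoint valued self-dual form $f$ with $\|f\|_Y<\infty$, let $u=\int_0^\infty e^{-s\nabla^*\nabla}f\,ds$. Kato's inequality for heat semigroups gives $|u|\leq G|f|$. Moreover $\nabla^*\nabla u=f$ and $\|\nabla u\|_2^2\leq\int|f|\,G|f|$. These two facts follow for compactly supported $f$ by letting $z\downarrow0$ in $(\nabla^*\nabla+z)^{-1}f$, and in general by dominated convergence. In radial gauges on unit balls of $\IR^4$, the connection is bounded in $C^1$. Interior $W^{2,p}$ estimates then give
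\[
\|u\|_\infty+\|\nabla u\|_\infty+\|\nabla u\|_2\leq C_K\|f\|_Y.
\]

Put $a=2d_A^*u$. Since $X_\theta$ is flat, the Weitzenb\"ock formula turns $F^+_{A+a}=0$ into
\[
f=-F_A^+-\{F_A^+,u\}-(a\wedge a)^+,
\]
where $\{\,,\}$ is a universal pointwise bilinear map. The linear term has norm at most $C_K\ep\|f\|_Y$. The quadratic term comes from a bounded bilinear map from $Y\times Y$ to $L^1\cap L^\infty\subset Y$. For small $\ep$, the contraction principle gives a solution with $\|a\|_2+\|a\|_\infty\leq1$. It is smooth by elliptic regularity for $u$.

Let $A'=A+a$. Then
\[
|F_{A'}|^2dv-\tr F_A\wedge F_A=d\tr\big(a\wedge(F_A+F_{A'})-\tfrac13a\wedge a\wedge a\big).
\]
So the left side of \eqref{local} is at most $C\|d\zeta\|_\infty(\|\zeta F_{A'}\|_2+K+1)$. Letting $\zeta\to1$ with $\|d\zeta\|_\infty\to0$ gives $\|F_{A'}\|_2\leq K$, and \eqref{local} follows.
\end{proof}

\subsection{The Building Blocks}

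Let $\mathsf F(c)$ be the flat line bundle on $X_\theta$ with connection $-ic\,d\tau$. Equivalently, it is the product connection on $\IR^4$ with $\sigma$ acting by $e^{-ic}$. It depends only on $c$ modulo $2\pi$.

For $p$ on the axis and $m\geq1$, consider the Dirac monopole $\eta_{-m}+\frac{im}{2|x-p|}d\tau$ centered at $p$. A lift of the one-parameter group of rotations that preserves this connection is determined by its weight over one half-axis, and the weights over the two half-axes differ by $\pm m$. Choose the lift that is trivial below $p$. Above $p$, $\mathrm{Rot}_\theta$ then acts by $e^{-im\theta'}$, where $\theta'=\pm\theta$ with a universal sign. We obtain an ASD line bundle $\mathsf D(p,m)$ on $X_\theta\setminus\{x=p\}$.

Let $p'\neq p$ be another point of the axis. Radial parallel transport from $p'$ commutes with rotations. On $U(p',\frac12|p-p'|)$ it therefore gives an identification
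\begin{equation}\label{far}
\mathsf D(p,m)\approx\begin{cases}\mathsf F(0)&\text{if $p'$ is below $p$},\\ \mathsf F(m\theta')&\text{if $p'$ is above $p$},\end{cases}
\end{equation}
under which the connections differ by at most $C_lm/|p-p'|$ in $C^l$, provided $|p-p'|\geq1$.

We use the following classical fact \cite{Wa,PR}; see also \cite{Do} and \cite[Ch.~8]{MS}. For every $m\geq1$ and $\kappa>0$ there is a smooth $SU(2)$ solution $(\eta,\phi)$ of $*_3F_\eta=-\nabla\phi$ on $\IR^3$, of charge $m$, that is invariant under a lift of the rotations about the axis and whose Higgs field has eigenvalues tending to $\pm i\kappa$. Its energy is $c_0m\kappa$ for a universal $c_0>0$. Translate it to $p$. Then $\eta+\phi\,d\tau$ descends to an instanton $\mathsf M(p,m,\kappa)$ on $X_\theta$ of action $c_0m\kappa$.

\begin{lemma}\label{block}
Let $0<\kappa<\frac12$. For large $|x-p|$,
\[
\mathsf M(p,m,\kappa)=\mathsf L\oplus\mathsf L^{-1}+O(|x-p|^{-2}),\qquad\mathsf L=\mathsf D(p,m)\otimes\mathsf F(\kappa-\tfrac12m\theta').
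\]
\end{lemma}
\begin{proof}
Apply the proof of Theorem B(ii) to $\eta+\phi\,d\tau$ on $\IR^3\times S^1$. The blocks are the two eigenlines of $\phi$. Radial parallel transport identifies one of them, up to $O(|x-p|^{-2})$, with $\eta_{-m}-i(\kappa-\frac m{2|x-p|})d\tau$, and the other with its dual. Both the splitting and the transport commute with rotations. So the rotations act on this model and preserve its connection.

Over the axis, the generator of the lifted rotations is a parallel section of the adjoint $\mathfrak{su}(2)$ bundle. The weights of the eigenline at the two ends of the axis are eigenvalues of this generator. They are different, and hence opposite. Thus $\mathrm{Rot}_\theta$ acts by $e^{-im\theta'/2}$ above $p$ and by $e^{im\theta'/2}$ below $p$. This identifies the model with $\mathsf L$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem E]
\emph{Charges and masses.} Fix a small $\ep_1>0$. For positive integers $j$ and $N$, consider the set of $c\in\IR/2\pi\IZ$ for which there are an integer $s>N$ and a number $\kappa\in(0,\ep_12^{-j}/s)$ with $\kappa\equiv c+\frac12s\theta'$. This set is open, and it is dense because $\theta/2\pi$ is irrational. By Baire's theorem some $c$ lies in all these sets.

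Inductively, let $N_j=m_1+\dots+m_{j-1}$, choose such a pair $(s_j,\kappa_j)$ with $s_j>2N_j$, and put $m_j=s_j-2N_j$. Then
\begin{equation}\label{match}
\kappa_j-\tfrac12m_j\theta'\equiv c+N_j\theta'\pmod{2\pi},\qquad0<m_j\kappa_j<\ep_12^{-j}.
\end{equation}
Write $\alpha_j=c_0m_j\kappa_j$. For small $\ep_1$, Uhlenbeck's theorem bounds $|F|+|\nabla F|$ uniformly for all the corresponding monopoles. Below, $C_j$ denotes a constant depending only on the $j$th monopole.

\emph{The approximate solution.} Suppose that large radii $R_j$ are given. Choose points $p_1,p_2,\dots$ successively going up the positive axis, each very far from the preceding ones. Write $U_j=U(p_j,2R_j)$. We require that $m_j/|p_j|\leq2^{-j}$, and that $U(0,\frac12|p_j|)$ contain $U_1,\dots,U_{j-1}$ and be disjoint from $U_j$. In the trivializations \eqref{far} with $p'=0$, the product
\[
\mathsf L=\mathsf F(c)\otimes\bigotimes_{i\geq1}\mathsf D(p_i,m_i)
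\]
converges locally smoothly to an ASD line bundle away from the circles $\{x=p_i\}$.

On $U_j$ we use these trivializations for $i>j$, and those with $p'=p_j$ for $i<j$. Taking the points far enough apart, we make the error from each factor $i\neq j$ at most $2^{-i}R_j^{-3}$ in $C^2(U_j)$. This imposes only finitely many conditions at each step. By \eqref{match}, on $U_j$ the connection of $\mathsf L$ differs from that of
\[
\mathsf L_j=\mathsf D(p_j,m_j)\otimes\mathsf F(\kappa_j-\tfrac12m_j\theta')
\]
by at most $R_j^{-3}$ in $C^2$.

Let $A$ equal $\mathsf M(p_j,m_j,\kappa_j)$ on $U(p_j,R_j)$, and $\mathsf L\oplus\mathsf L^{-1}$ outside $\bigcup U_j$. On the shell $R_j\leq|x-p_j|\leq2R_j$, both connections are perturbations of $\mathsf L_j\oplus\mathsf L_j^{-1}$, by Lemma~\ref{block}. There we interpolate between them with a cutoff at scale $R_j$. Then $F_A^+$ is supported in the shells, and on the $j$th shell
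\[
|F_A^+|\leq C_jR_j^{-3},\qquad|F_A|+|\nabla F_A|\leq C_jR_j^{-2}.
\]
Outside $\bigcup U_j$ we have $|F_A|+|\nabla F_A|\leq\sum_jC_j|x-p_j|^{-2}$. Using \eqref{indicator} and $\sum\alpha_j\leq c_0\ep_1$, we obtain
\begin{gather*}
\|F_A^+\|_Y\leq\sum_jC_jR_j^{-1/2},\\
\|F_A\|_2+\|F_A\|_\infty+\|\nabla F_A\|_\infty\leq K_0+\sum_jC_jR_j^{-1/2},
\end{gather*}
with $K_0$ independent of the radii and the points.

\emph{Choice of radii and centers.} Let $K=K_0+1$, and take $\ep$ and $C_K$ from Proposition~\ref{taubes}. Before choosing the points, fix the $R_j$ so large that $\sum C_jR_j^{-1/2}\leq\min\{\ep,1\}$ and $4C_K/R_j\leq\alpha_j/4$, and so that the $j$th monopole has action at least $3\alpha_j/4$ within distance $R_j/2$ of its center.

Proposition~\ref{taubes} gives an instanton $A'$. Apply \eqref{local} with a cutoff that equals $1$ on $U(p_j,R_j/2)$, is supported in $U(p_j,R_j)$, and has gradient at most $4/R_j$. Since $A$ is ASD on its support,
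\[
\int_{U(p_j,R_j)}|F_{A'}|^2\geq\alpha_j/2.
\]
Hence $|F_{A'}|\geq\gamma_j:=(3\alpha_j/8\pi R_j^3)^{1/2}$ at some point of $U_j$. The numbers $\gamma_j$ are fixed before the points are chosen. We may therefore also require $p_j$ to be so far out that $\omega(r)\leq\gamma_j/j$ on $U_j$. Then $\sup_{U_j}|F_{A'}|/\omega\geq j$ for every $j$.
\end{proof}

\end{document}
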